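\documentclass[a4paper,10pt]{amsart}

\usepackage{hyperref,amssymb,multirow}

\title{Projection operators on Banach spaces in the Weihrauch lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\set}[2]{\left\{\,{#1}\,:\,{#2}\,\right\}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Can}{{2^{\IN}}}
\newcommand{\Bai}{{\IN^{\IN}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\var}{\varepsilon}
\newcommand{\rest}{{\restriction}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\ProjK}{\mathrm{ProjK}}
\newcommand{\ProjV}{\mathrm{ProjCv}}
\newcommand{\eProj}{\var\text{-}\mathrm{Proj}}
\newcommand{\eProjK}{\var\text{-}\mathrm{ProjK}}
\newcommand{\eProjV}{\var\text{-}\mathrm{ProjCv}}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\LPO}{\mathrm{LPO}}
\newcommand{\LLPO}{\mathrm{LLPO}}
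\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\BWT}{\mathrm{BWT}}
\newcommand{\Sort}{\mathrm{Sort}}
\newcommand{\Lim}{\mathrm{lim}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\First}{\mathrm{First}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\LZ}{\mathrm{LZ}}
\newcommand{\LPOb}{\mathrm{LPO}^{*}_{\bot}}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathrm{CA}}
\newcommand{\Smin}{\Sigma^1_1\text{-}\mathrm{min}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\nleqW}{\not\leq_{\mathrm{W}}}
\newcommand{\lW}{<_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\begin{abstract}
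We determine the Weihrauch degrees of the exact and approximate projection
operators on every computable Banach space, for closed and for compact sets
given by negative, positive or total information. The degrees depend only on
whether the dimension is one, finite and at least two, or infinite. This
extends the Euclidean classification of Gherardi, Marcone and Pauly, and it
settles the case that they left open. In infinite dimension, finding a nearest
point from negative information is strictly harder than
$\Pi^1_1$-comprehension, and approximate projection is not computable even from
total information. The infinite-dimensional degrees are the largest possible
over all computable Polish spaces. As an application, we show that approximate
projection onto convex sets detects reflexivity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Best approximation asks, given a point $x$ and a closed set $A$, for a point
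$y\in A$ with $d(x,y)=d(x,A)$. When a relative error $\var>0$ is acceptable,
one asks only for $d(x,y)\leq(1+\var)\,d(x,A)$. The natural setting for both
problems is a Banach space, and in most applications it is a space of functions
or sequences. In this paper we measure how far these problems are from being
computable, for all computable Banach spaces at once.

The measure is Weihrauch reducibility: $f\leqW g$ if $f$ can be computed with
one call to $g$. The answer depends on how $A$ is given. \emph{Negative}
information lists balls exhausting the complement of $A$, \emph{positive}
information lists a dense subset of $A$, and \emph{total} information does
both.\smallskip

Gherardi, Marcone and Pauly \cite{GMP} defined the resulting operators on
arbitrary computable metric spaces and classified them on $\IR^n$ with the
Euclidean norm. One operator remained unclassified. For approximate projection
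onto compact sets with negative information they proved the lower bound $\WKL$
and the upper bound $\WKL*\LPO^**\LPO$ \cite[Proposition 5.5]{GMP}. In infinite
dimension, projection is known to be computable for convex sets given by their
distance function, provided that the space is uniformly convex with a
computable modulus (see \cite{Neu}). We know of no earlier classification for
general closed sets in an infinite-dimensional space. Our main result is the
following.

\begin{theorem}\label{main}
Let $X\neq\{0\}$ be a computable Banach space and let $\var>0$. The Weihrauch
degrees of the twelve projection operators on $X$ are those of Table
\ref{table}. Moreover, each degree in the column $\dim X=\infty$ is an upper
bound for the corresponding operator on every computable Polish space.
\end{theorem}

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{3pt}
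\begin{tabular}{|c|c|c|c|c|c|}
\hline
\textbf{Projection} & \textbf{Repr.} & $\dim X=1$ & $2\leq\dim X<\infty$ &
$\dim X=\infty$ & \textbf{Ref.}\\
\hline\hline
\multirow{3}{*}{\shortstack{exact,\\ closed sets}}
& negative & $\BWT_2\times\Lim$ & $\BWT_\IR$ & $\Ch_\Bai*\PCA$ & \ref{cor:neg}\\
& positive & $\BWT_2\times\Lim$ & $\BWT_\IR$ & $\Ch_\Bai$ & \ref{cor:postot}\\
& total & $\LLPO$ & $\WKL$ & $\Ch_\Bai$ & \ref{cor:postot}\\
\hline
\multirow{3}{*}{\shortstack{exact,\\ compact sets}}
& negative & $\BWT_2\times\Lim$ & $\BWT_\IR$ & $\BWT_\IR$ & \ref{cor:neg}\\
& positive & $\BWT_2\times\Lim$ & $\BWT_\IR$ & $\BWT_\IR$ & \ref{cor:postot}\\
& total & $\LLPO$ & $\WKL$ & $\WKL$ & \ref{cor:postot}\\
\hline
\multirow{3}{*}{\shortstack{approximate,\\ closed sets}}
& negative & $\Ch_\IR$ & $\Ch_\IR$ & $\Ch_\Bai*\Smin$ & \ref{thm:apxneg}\\
& positive & $\Sort$ & $\Sort$ & $\Sort$ & \ref{thm:apxpos}\\
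& total & computable & computable & $\LPOb$ & \ref{thm:apxtot}\\
\hline
\multirow{3}{*}{\shortstack{approximate,\\ compact sets}}
& negative & $\LZ$ & $\LZ$ & $\LZ$ & \ref{thm:apxK}\\
& positive & $\Sort$ & $\Sort$ & $\Sort$ & \ref{thm:apxpos}\\
& total & computable & computable & computable & \ref{thm:apxtot}\\
\hline
\end{tabular}\medskip
\caption{The degrees of the projection operators on a computable Banach space
$X$. For Euclidean $\IR^n$ all entries except $\LZ$ are due to \cite{GMP}. The
exact entries for $\dim X=1$ are quoted from there, and all other entries are
proved below.}\label{table}
\end{table}

Here $\Smin$ finds the least element of a nonempty analytic subset of $\IN$.
The problem $\LZ$ asks for a path with the longest initial run of zeros in an
infinite binary tree, and $\LPOb$ answers a finite batch of $\LPO$ questions
which may never arrive. We show that $\LZ$ lies strictly between the two bounds
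of \cite{GMP}, so that neither of them is sharp.

Several features of the Euclidean picture turn out to characterize finite
dimension (Corollary \ref{cor:findim}). One is that negative and positive
information are equally useful for exact projection. Another is that total
information makes approximate projection computable. The failure of the first
is drastic. Every infinite-dimensional computable Banach space has a co-c.e.\
closed subset in which the origin has nearest points, but none that is
hyperarithmetical in Kleene's $\cO$.

The degrees at this height are those studied in \cite{KMP,CMV,SY}. In reverse
mathematics, distances to closed sets are known to be tied to
$\Pi^1_1$-comprehension \cite{AS}. Our lower bounds replace the polar
coordinates of \cite{GMP} by a copy of Baire space in the unit sphere. The idea
of recovering a hyperjump by optimizing over witnesses comes from the theory of
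leftmost paths \cite{Mar}.\smallskip

One would like such a table for all computable Polish spaces. No finite table
exists, since compact metric trees already give infinitely many degrees
(Proposition \ref{prop:star}). We do not classify individual Polish spaces.
What survives is the optimal upper bound in Theorem \ref{main}, together with
four of the approximate rows, which hold in every perfect computable Polish
space.

Finally we apply the methods to convex sets. With negative information,
approximate projection onto convex sets has the degree $\UC_\Bai$ in every
infinite-dimensional reflexive space. In every non-reflexive space it is,
relative to an oracle, as hard as for arbitrary closed sets.\medskip

Section \ref{sec:notation} fixes the notation, and Section \ref{sec:new}
locates the less familiar degrees of Table \ref{table}. Exact projections are
treated in Section \ref{sec:exact} and approximate ones in Section
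\ref{sec:approx}. Section \ref{sec:convex} contains the application.

\section{Computable analysis: notation and background}\label{sec:notation}

We refer to \cite{BGP} for Weihrauch reducibility, and to \cite{Mos,Sacks} for
effective descriptive set theory. We write $p\rest k$ for the initial segment
of $p$ of length $k$, $[\sigma]$ for the set of infinite extensions of a string
$\sigma$, and $[T]$ for the set of paths of a tree $T$. The letter $Y$ always
stands for $\Can$ or $\Bai$.

\subsection{Spaces and their subsets}

A \emph{computable Polish space} is a complete computable metric space
$(X,d,\alpha)$, where $\alpha$ is the distinguished dense sequence. A name of
$y\in X$ is a $p\in\Bai$ with $d(\alpha(p(i)),\alpha(p(j)))\leq2^{-i}$ for
$i\leq j$ and $\alpha(p(i))\to y$. A \emph{computable Banach space} is a real
Banach space with such a structure for which $0$ and the vector operations are
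computable.

The spaces $\cA_-(X)$, $\cA_+(X)$ and $\cA(X)$ consist of the closed sets with
negative, positive and total information. A negative name of $A$ amounts to a
procedure that semidecides $y\notin A$. A positive name of a nonempty $A$
amounts to a sequence $(a_i)_i$ which is dense in $A$ \cite{BP}. Elements of
$\cA_-(Y)$ can be given equivalently as $[T]$, with $T$ given by its
characteristic function.

A name of a compact set in $\cK_-(X)$ lists all its finite covers by basic open
balls. A name in $\cK_+(X)$ is a positive name together with a ball containing
the set. A name in $\cK(X)$ consists of one name of each kind.\footnote{In
\cite{GMP} a negative name of a compact set is a negative name of it as a closed
set, together with one finite cover. In finite dimension this is equivalent to
the usual representation, which we use. In infinite dimension a single cover
gives only a bound. See Remark \ref{rem:literal} for that variant.}

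We use the following standard facts freely. From $K\in\cK_-(X)$ we can compute
a negative name of $K$, its intersections with sets in $\cA_-(X)$, and its
continuous images, and we can semidecide $K=\emptyset$. A computable injection
on $\Can$ has a computable inverse. A finite-dimensional computable Banach
space is computably isomorphic to some $\IR^n$, so its closed balls are
uniformly computable elements of $\cK_-(X)$.

\begin{lemma}\label{lem:present}
Let $X$ be a computable Polish space and $x\in X$. Assume one of the following:
\begin{enumerate}
\item $A\in\cA_-(X)$ and $Y=\Bai$;
\item $A\in\cK_-(X)$ and $Y=\Can$;
\item $A\in\cA_-(X)$, $X$ is a finite-dimensional Banach space, and $Y=\Can$.
\end{enumerate}
From $x$, $A$ and a real $r\geq0$ we can compute a set $P(r)\in\cA_-(Y)$ and a
program mapping $P(r)$ onto $A\cap\overline B(x,r)$. In cases (2) and (3), if
$A\neq\emptyset$ is also given with positive information, then we can compute
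$d(x,A)$.
\end{lemma}
\begin{proof}
As $X$ is complete, the names of the points of $A\cap\overline B(x,r)$ form a
set in $\cA_-(\Bai)$ which we can compute. This proves case (1). In the other
cases we have $A\cap\overline B(x,r)\in\cK_-(X)$. So we can find nonempty
finite sets $I_i$ such that the balls $B(\alpha(m),2^{-i-1})$ with $m\in I_i$
cover it. Each of its points then has a name in $\prod_iI_i$. We keep only
these names and code $\prod_iI_i$ into $\Can$.

For the last claim, the dense sequence approximates $d(x,A)$ from above. The
rationals $q$ with $P(q)=\emptyset$, which we can enumerate, approximate it
from below.
\end{proof}

\begin{remark}[Waiting]\label{rem:wait}
Suppose that a procedure knows $x$ and, for every $s$, eventually either
certifies $d(x,y)\leq2^{-s}$ or obtains a name of $y$. Then it can compute $y$.
It prints approximations of $x$ while the first alternative occurs, and it
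switches to the name of $y$ if that ever arrives. This device is used in
\cite[Theorems 5.6 and 5.10]{GMP}.
\end{remark}

\subsection{Benchmarks in the Weihrauch lattice}

We write $f\times g$ for the product, $f^n$ for the $n$-fold product, $f^*$ for
the finite parallelization and $\widehat f$ for the parallelization. The
compositional product $f*g$ is the largest degree obtainable by one call to $g$
followed by one call to $f$.

Closed choice $\Ch_X$ selects a point of a nonempty $A\in\cA_-(X)$, and $\UC_X$
is its restriction to singletons. We have $\WKL\equivW\Ch_\Can$ and
$\LLPO\equivW\Ch_2$. The function $\LPO$ decides whether $p=0^\IN$, and
$\Lim\equivW\widehat{\LPO}$. The problem $\BWT_X$ finds a cluster point of a
relatively compact sequence in $X$. The function $\Sort$ of \cite{NP} maps
$p\in\Can$ to $0^n1^\IN$ if $p$ has exactly $n$ zeros, and to $0^\IN$ if it has
infinitely many. By \cite{BGM,BdBP},
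\[
\BWT_\IR\equivW\BWT_\Can\equivW\WKL*\Lim,\qquad \Ch_\IR\equivW\WKL*\Ch_\IN .
\]

Let $\NE_Y:\cA_-(Y)\to\{0,1\}$ take the value $1$ exactly on the nonempty sets.
Let $\First_Y$ map a sequence $(P_n)_n$ in $\cA_-(Y)$, not all empty, to the
least $n$ with $P_n\neq\emptyset$. Then $\widehat{\NE_\Can}\equivW\Lim$ and
$\First_\Can\equivW\Ch_\IN$. For Baire space we put
\[
\PCA:=\widehat{\NE_\Bai},\qquad \Smin:=\First_\Bai .
\]

\begin{fact}[{\cite[Theorem 2.1]{LRP}, \cite[Theorem 5.1]{BdBP}}]\label{fact:elim}
If $f$ is single-valued with values in a computable metric space and
$f\leqW\WKL*g$, then $f\leqW g$.
\end{fact}

\begin{lemma}\label{lem:comp}
Let $g$ be single-valued with values in $Z$, where $Z$ is $\IN$ or $\Can$. Then
$\Ch_Y*g$ is the degree of the following problem. Given an instance $v$ of $g$
and a set $R\in\cA_-(Z\times Y)$ containing a point with first coordinate
$g(v)$, find such a point.
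\end{lemma}
\begin{proof}
This problem is solved by calling $g$ and then $\Ch_Y$. Conversely, consider a
computation that calls $g$ on $v$ and then calls $\Ch_Y$. Let $R$ omit $(z,f)$
when the computation, run with $z$ as the first answer, removes $f$ from its
instance of $\Ch_Y$. A point $(g(v),f)\in R$ supplies correct answers to both
calls.
\end{proof}

\section{The functions $\LF$, $\LZ$ and $\LPOb$}\label{sec:new}

Let $\nu(p)\in\IN\cup\{\infty\}$ be the length of the initial run of zeros of
$p$.

\begin{definition}
\begin{enumerate}
\item $\LF$ (\emph{least first entry}) maps a nonempty $P\in\cA_-(\Bai)$ to the
    set of $p\in P$ for which $p(0)$ is minimal.
\item $\LZ$ (\emph{longest zero run}) maps a nonempty $P\in\cA_-(\Can)$ to the
    set of $p\in P$ for which $\nu(p)$ is maximal.
\item $\LPOb$ maps $0^\IN$ to $0^\IN$. For $n\geq1$, it maps $0^n1\langle
    p_1,\dots,p_n\rangle$ to $0^n1\,\LPO(p_1)\dots\LPO(p_n)\,0^\IN$.
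\end{enumerate}
\end{definition}

The maximum in (2) exists because $P$ is closed. We can pad with zeros and with
trivial questions. Hence $\LPOb$ serves any computation that either asks
nothing or, at some finite time, asks finitely many $\LPO$ questions.
Conversely, to compute $\LPOb$ it suffices to learn, after $0^n1$ has been
read, the number $m$ of indices $i$ with $p_i\neq0^\IN$. We then wait until $m$
such indices have shown up.

\begin{proposition}\label{prop:LF}
$\LF\equivW\Ch_\Bai*\Smin$, and
\[
\Ch_\Bai\lW\LF\lW\PCA\lW\Ch_\Bai*\PCA .
\]
\end{proposition}
\begin{proof}
Clearly $\LF\leqW\Ch_\Bai*\Smin$. Conversely, given $(P_n)_n$ and $R$ as in
Lemma \ref{lem:comp}, apply $\LF$ to
$\set{n^\frown\langle w,f\rangle}{w\in P_n\wedge(n,f)\in R}$.

The first and third reductions in the chain are trivial. The second holds
because $\PCA$ computes leftmost paths. It remains to see that they are strict.

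We have $\NE_\Bai\leqW\Smin\leqW\LF$. On the other hand
$\NE_\Bai\nleqW\Ch_\Bai$, since a reduction would make well-foundedness
$\Sigma^1_1$. The solutions of a computable instance of $\LF$ form a nonempty
$\Pi^0_1$ class. By Gandy's basis theorem, one of them does not compute $\cO$,
so $\PCA\nleqW\LF$. Finally, by a theorem of Kleene, some nonempty
$\Pi^0_1(\cO)$ class has no member hyperarithmetical in $\cO$. Thus
$\Ch_\Bai*\PCA$ has a computable instance with no solution hyperarithmetical in
$\cO$. In contrast, $\cO$ computes the solution of every computable instance of
$\PCA$.
\end{proof}

\begin{proposition}\label{prop:LZ}
$\LPO^*\lW\LPOb\lW\LZ$, and
\[
\WKL\times\LPO^*\lW\LZ\lW\WKL*\LPO^**\LPO .
\]
\end{proposition}
\begin{proof}
We start with the reductions. That $\LPO^*\leqW\LPOb$ is clear. Given
$p_1,\dots,p_n$, of which $m$ are different from $0^\IN$, and an infinite binary
tree $T$, we can compute a negative name of
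\[
\set{0^k1q}{k\leq n-m\wedge q\in[T]} .
\]
A solution of $\LZ$ for this set gives $m$ and a path of $T$. So
$\WKL\times\LPO^*\leqW\LZ$. To get $\LPOb\leqW\LZ$, use the same set with $T$
the full tree, and remove nothing until the prefix $0^n1$ has been read.

Next let $P$ be an instance of $\LZ$. If we know an $N$ with
$P\cap[0^N]=\emptyset$, then $\WKL*\LPO^N$ solves $P$: decide which of the sets
$P\cap[0^k1]$ with $k<N$ are empty, and choose a point in the last nonempty
one. In general, $\LPO$ decides whether $0^\IN\in P$, and if not we can find
such an $N$. Hence $\LZ\leqW\WKL*\LPO^**\LPO$.

The separations rest on the following observation.
\begin{itemize}
\item[$(*)$] For no $M$ and $N$ is the restriction of $\LPOb$ to
    $[0^M]\setminus\{0^\IN\}$ reducible to $\WKL*\LPO^N$.
\end{itemize}
Indeed, this restriction computes $\LPO^{N+1}$. So Fact \ref{fact:elim} would
give $\LPO^{N+1}\leqW\LPO^N$. This is false, as $\LPO^k$ requires exactly $k$
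mind changes (see \cite{BGP}).

A reduction of $\LPOb$ to $\WKL\times\LPO^*$ would, on input $0^\IN$, fix the
number of its $\LPO$ questions after reading some $0^M$. This contradicts
$(*)$. Therefore $\LPOb\nleqW\LPO^*$ and $\LZ\nleqW\WKL\times\LPO^*$. Also
$\LZ\nleqW\LPOb$, because all values of $\LPOb$ are computable and
$\WKL\leqW\LZ$.

Finally, let $D(z):=(\LPO(z),\LPOb(z))$, so that $D\leqW\LPO^**\LPO$. Suppose
that $D\leqW\LZ$, and let $P_z$ be the instance computed from $z$. We claim that
for some $M$ and $N$ we have $P_z\cap[0^N]=\emptyset$ for all
$z\in[0^M]\setminus\{0^\IN\}$. If $0^\IN\notin P_{0^\IN}$, this follows by
continuity. Otherwise $0^\IN$ is the solution of $P_{0^\IN}$. The reduction then
announces that $z=0^\IN$ after reading at most some $0^N$ from both the input
and the solution. So for $z\in[0^N]\setminus\{0^\IN\}$ no solution of $P_z$
extends $0^N$, which means that $P_z\cap[0^N]=\emptyset$. This proves the claim.
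On these inputs $\WKL*\LPO^N$ solves $P_z$, and this contradicts $(*)$.
\end{proof}

\section{Exact projection operators}\label{sec:exact}

\begin{definition}[\cite{GMP}]
A \emph{projection point} of $x$ onto $A$ is a $y\in A$ with $d(x,y)=d(x,A)$.
The operators $\Proj^-_X$, $\Proj^+_X$ and $\Proj_X$ map $(x,A)$ to the set of
these points, where $A$ is taken from $\cA_-(X)$, $\cA_+(X)$ and $\cA(X)$
respectively. Their domain consists of the pairs for which a projection point
exists. The operators $\ProjK^-_X$, $\ProjK^+_X$ and $\ProjK_X$ are defined in
the same way from $\cK_-(X)$, $\cK_+(X)$ and $\cK(X)$.
\end{definition}

Each compact operator reduces to its closed counterpart, and each total
operator reduces to the negative and the positive one. A one-dimensional
computable Banach space is computably isometric to $\IR$. For such a space the
six exact entries of Table \ref{table} are therefore
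\cite[Theorem 4.6, Corollaries 4.13, 4.18 and 4.21]{GMP}.

\begin{theorem}\label{thm:upper}
Let $X$ be a computable Polish space.
\begin{enumerate}
\item $\Proj^-_X\leqW\Ch_\Bai*\PCA$ and $\Proj^+_X\leqW\Ch_\Bai$.
\item $\ProjK^-_X,\ProjK^+_X\leqW\BWT_\IR$ and $\ProjK_X\leqW\WKL$.
\item If $X$ is a finite-dimensional Banach space, the bounds in (2) also hold
    for $\Proj^-_X$, $\Proj^+_X$ and $\Proj_X$.
\end{enumerate}
\end{theorem}
\begin{proof}
For negative information, take $Y$ and $P(r)$ from Lemma \ref{lem:present}.
Applying $\widehat{\NE_Y}$ to the sets $P(q)$ with $q$ rational gives $d(x,A)$.
Then $\Ch_Y$ applied to $P(d(x,A))$ gives a projection point. This proves the
three negative bounds. For total information and $Y=\Can$ the distance is
computable, so only the call to $\Ch_\Can$ is needed.

For positive information let $(a_i)_i$ be dense in $A$. Let $M\in\cA_-(\Bai)$ be
the set of all $p$ such that, for all $i\leq j$ and all $m$,
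\[
d(a_{p(i)},a_{p(j)})\leq2^{-i}
\quad\text{and}\quad
d(x,a_{p(i)})\leq d(x,a_m)+2^{-i}.
\]
If $p\in M$, then $(a_{p(i)})_i$ converges effectively to a projection point.
Conversely, if $y$ is a projection point and $d(a_{p(i)},y)\leq2^{-i-1}$ for all
$i$, then $p\in M$. Hence $\Proj^+_X\leqW\Ch_\Bai$.

If $A$ is compact, then $\Lim$ finds numbers $N_i$ such that every $a_m$ has
distance at most $2^{-i-1}$ from one of $a_0,\dots,a_{N_i}$, as this condition
is $\Pi^0_1$. The same then holds for every point of $A$. So $M$ contains a $p$
with $p(i)\leq N_i$ for all $i$, and $\WKL$ finds one. In finite dimension we
reduce to the compact case by keeping only the $a_i$ with
$d(x,a_i)<d(x,a_0)+1$.
\end{proof}

For the lower bounds we need a copy of $Y$ in the unit sphere. Call $Y$
\emph{suitable} for a computable Banach space $X$ if either $Y=\Can$ and
$\dim X\geq2$, or $Y=\Bai$ and $\dim X=\infty$. The main difficulty in the next
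lemma is to make the copy of Baire space effectively closed.

\begin{lemma}\label{lem:sphere}
If $Y$ is suitable for $X$, there is a computable injection $e$ of $Y$ into the
unit sphere of $X$ such that $e^{-1}$ is computable and $P\mapsto e(P)$ is
computable from $\cA_-(Y)$ to $\cA_-(X)$.
\end{lemma}
\begin{proof}
For $Y=\Can$, take linearly independent computable vectors $v,w$ and a
computable injection $\iota:\Can\to[0,1]$. Let $e(p)$ be the normalization of
$v+\iota(p)w$. This is a computable injection, and the rest follows by
compactness.

Now let $Y=\Bai$. Given finitely many vectors, we can compute the minimal norm
of their linear combinations with coefficient vector of Euclidean length $1$.
So linear independence is semidecidable. Since finite-dimensional subspaces are
nowhere dense, we can compute a linearly independent dense sequence $(v_i)_i$.
Namely, we search for a $v_i$ independent of its predecessors and within
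$2^{-i}$ of $\alpha(\pi(i))$, where $\pi$ is computable and takes every value
infinitely often.

Let $F_m$ be the span of $v_0,\dots,v_{m-1}$. The minimal norm above bounds the
coefficients of best approximations from $F_m$, so $d(y,F_m)$ is computable from
$y$ and $m$. By Riesz's lemma, a search among the vectors $v_i/\|v_i\|$ produces
numbers $0=m_0<m_1<\dots$ and unit vectors
\[
u_n\in F_{m_{n+1}}\quad\text{with}\quad d(u_n,F_{m_n})>\tfrac12 .
\]
Number the nonempty strings by a computable bijection $\#$ onto $\IN$ under
which every string comes after its nonempty proper prefixes. Write
$u_\sigma:=u_{\#\sigma}$ and $E_\sigma:=F_{m_{\#\sigma}}$. Then $u_\tau\in
E_\sigma$ whenever $\#\tau<\#\sigma$. Define
\[
j(p):=\sum_{k\geq0}10^{-k}u_{p\rest(k+1)},\qquad e(p):=\frac{j(p)}{\|j(p)\|}.
\]
Since $\frac89\leq\|j(p)\|\leq\frac{10}9$, the map $e$ is computable.

Let $\sigma=p\rest(k+1)$. The terms of $j(p)$ before the $k$-th lie in
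$E_\sigma$, and those after it have total norm at most $10^{-k}/9$. Hence
\begin{equation}\label{eq:far}
d(e(p),E_\sigma)\geq\tfrac9{10}\left(\tfrac12-\tfrac19\right)10^{-k}
=\tfrac7{20}\,10^{-k}.
\end{equation}
Suppose that $p$ and $q$ first differ at position $k$. By symmetry we may assume
$\#(q\rest(k+1))<\#\sigma$. Then the terms of $j(q)$ up to and including the
$k$-th lie in $E_\sigma$, so $d(e(q),E_\sigma)\leq\frac18\,10^{-k}$. Together
with \eqref{eq:far}, this gives the first inequality in
\begin{equation}\label{eq:bilip}
\tfrac15\,10^{-k}\leq\|e(p)-e(q)\|\leq
\frac{2\,\|j(p)-j(q)\|}{\|j(p)\|}\leq5\cdot10^{-k}.
\end{equation}
The last one follows from $\|j(p)-j(q)\|\leq\frac{20}9\,10^{-k}$. In particular
$e$ is injective. To recover $p\rest(k+1)$ from $e(p)$, search for a string
$\tau$ with $\|e(p)-e(\tau0^\IN)\|<\frac15\,10^{-k}$.

Finally, let a tree $T$ and $y\in X$ be given. For each $k$, find $N_k$ with
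$d(y,F_{m_{N_k}})<\frac13\,10^{-k}$. We claim that $y\in e([T])$ if and only if
for every $k$ there is $\sigma\in T$ with
\[
|\sigma|=k+1,\qquad\#\sigma<N_k,\qquad\|y-e(\sigma0^\IN)\|\leq5\cdot10^{-k-1}.
\]
If $y=e(p)$ with $p\in[T]$, then $\sigma=p\rest(k+1)$ works, by \eqref{eq:far}
and \eqref{eq:bilip}. Conversely, suppose that $\sigma_k$ works for each $k$.
Then $e(\sigma_k0^\IN)\to y$. By \eqref{eq:bilip} the sequences
$\sigma_k0^\IN$ converge to some $p$, and then $p\in[T]$ and $e(p)=y$. This
proves the claim. The quantifier on $\sigma$ is bounded, so $y\notin e([T])$ is
semidecidable.
\end{proof}

With $e$ fixed, for $P\in\cA_-(Y)$ and continuous $g:Y\to(0,\infty)$ we define
the \emph{radial graph}
\[
G(P,g):=\set{g(p)\,e(p)}{p\in P}.
\]
Its point $y=g(p)e(p)$ has norm $g(p)$, and we can compute $p=e^{-1}(y/\|y\|)$
from it. Thus projecting $0$ onto $G(P,g)$ amounts to minimizing $g$ on $P$.

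\begin{lemma}\label{lem:graph}
Given $P$, a program for $g$, and $y\neq0$, we can semidecide $y\notin G(P,g)$.
If $g\geq1$, we can compute $G(P,g)\in\cA_-(X)$. If $Y=\Can$, we can compute
$G(P,g)\in\cK_-(X)$.
\end{lemma}
\begin{proof}
Run two tests in parallel. The first tries to verify $y/\|y\|\notin e(P)$. The
second runs the program for $g\circ e^{-1}$ on $y/\|y\|$ and waits for an
approximation that is incompatible with $\|y\|$. One of them succeeds exactly
when $y\notin G(P,g)$. If $g\geq1$, we also reject every $y$ with $\|y\|<1$. If
$Y=\Can$, then $G(P,g)$ is a continuous image of a compact set.
\end{proof}

\subsection{Exact negative projections}

\begin{theorem}\label{thm:neg}
If $Y$ is suitable for $X$, then $\Ch_Y*\widehat{\NE_Y}\leqW\Proj^-_X$. For
$Y=\Can$ this holds with $\ProjK^-_X$ in place of $\Proj^-_X$.
\end{theorem}
\begin{proof}
We use Lemma \ref{lem:comp}. We are given a sequence $(P_n)_n$ in $\cA_-(Y)$ and
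a set $R\in\cA_-(\Can\times Y)$. Let $z^*(n):=\NE_Y(P_n)$. We must find a point
$(z^*,f)\in R$, knowing that one exists. Identify $\Can\times Y^\IN\times Y$
with $Y$ by a computable homeomorphism, and put
\begin{align*}
Q&:=\set{(z,(w_n)_n,f)}{(z,f)\in R\wedge(\forall n)\,(z(n)=1\to w_n\in P_n)},\\
g(z,(w_n)_n,f)&:=2-\sum_nz(n)\,2^{-n-1}.
\end{align*}
We can compute $Q\in\cA_-(Y)$, and $g\geq1$ is computable. Every element of $Q$
satisfies $z(n)\leq z^*(n)$ for all $n$, and some element has $z=z^*$. So $g$
attains its minimum on $Q$, and it does so exactly at the elements with
$z=z^*$. Hence $0$ has projection points onto $G(Q,g)$, and each of them yields
a point $(z^*,f)\in R$. Lemma \ref{lem:graph} provides the required name of
$G(Q,g)$.
\end{proof}

\begin{corollary}\label{cor:neg}
Let $X$ be a computable Banach space with $\dim X\geq2$. Then
$\ProjK^-_X\equivW\BWT_\IR$. Moreover $\Proj^-_X\equivW\BWT_\IR$ if
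$\dim X<\infty$, and $\Proj^-_X\equivW\Ch_\Bai*\PCA$ if $\dim X=\infty$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{thm:upper} and \ref{thm:neg}.
\end{proof}

The co-c.e.\ closed set mentioned in the introduction is obtained by applying
Theorem \ref{thm:neg} to the last instance in the proof of Proposition
\ref{prop:LF}.

\subsection{Exact positive and total projections}

The next two constructions adapt \cite[Proposition 4.14 and Theorem 4.22]{GMP}
to the map $e$.

\begin{proposition}\label{prop:pos}
If $X$ is a computable Banach space with $\dim X\geq2$, then
$\BWT_\IR\leqW\ProjK^+_X$.
\end{proposition}
\begin{proof}
Take $Y=\Can$. Given a sequence $(p_n)_n$ in $\Can$, let $K$ be the closure of
$\set{(1+2^{-n})\,e(p_n)}{n\in\IN}$. This is a compact subset of
$\overline B(0,2)$, given by a dense sequence. The projection points of $0$ onto
$K$ are the points $e(p)$ with $p$ a cluster point of $(p_n)_n$. So
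$\BWT_\Can\leqW\ProjK^+_X$.
\end{proof}

\begin{theorem}\label{thm:tot}
If $Y$ is suitable for $X$, then $\Ch_Y\leqW\Proj_X$. For $Y=\Can$ this holds
with $\ProjK_X$ in place of $\Proj_X$.
\end{theorem}
\begin{proof}
Let $T$ be a tree with $[T]\neq\emptyset$. Put $g(p):=1$ if $p\in[T]$, and
$g(p):=1+2^{-n}$ if $n$ is least with $p\rest n\notin T$. Then $g$ is computable
from $T$. Lemma \ref{lem:graph} gives the negative information on $G(Y,g)$. The
points $g(p)e(p)$ with $p$ eventually zero give the positive information. The
projection points of $0$ onto $G(Y,g)$ are the points $e(p)$ with $p\in[T]$.
\end{proof}

\begin{corollary}\label{cor:postot}
Let $X$ be a computable Banach space with $\dim X\geq2$. Then
$\ProjK^+_X\equivW\BWT_\IR$ and $\ProjK_X\equivW\WKL$. If $\dim X<\infty$, the
same degrees are obtained for $\Proj^+_X$ and $\Proj_X$. If $\dim X=\infty$,
then $\Proj^+_X\equivW\Proj_X\equivW\Ch_\Bai$.
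\end{corollary}
\begin{proof}
Combine Theorem \ref{thm:upper}, Proposition \ref{prop:pos} and Theorem
\ref{thm:tot}.
\end{proof}

Without the linear structure there is no finite classification. For $k\geq2$,
let $S_k$ consist of $k$ copies of $[0,1]$ glued at $0$, with the path metric.

\begin{proposition}\label{prop:star}
$\Proj_{S_k}\equivW\Ch_k$. Hence the total projection operators of perfect,
computably compact spaces have infinitely many degrees.
\end{proposition}
\begin{proof}
Given $(x,A)$, we compute $r=d(x,A)$ by Lemma \ref{lem:present}. For $j<k$, we
compute the point $y_j$ reached by walking a distance $r$ from $x$ towards the
tip of the $j$-th leg, stopping at the tip if necessary. Every projection point
is some $y_j$, and every $y_j\in A$ is a projection point. So it suffices to
apply $\Ch_k$ to $\set{j}{y_j\in A}$.

Conversely, let $J$ be an instance of $\Ch_k$. On the $j$-th leg we place one
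point, at height $\frac12$ if $j\in J$, and at height $\frac12+2^{-s-1}$ if $j$
is first removed at stage $s$. These $k$ points are computable from the name of
$J$, and those nearest to the centre lie on the legs in $J$. Finally,
$\Ch_k\lW\Ch_{k+1}$ for all $k$ (see \cite{BGP}).
\end{proof}

\section{Approximate projections}\label{sec:approx}

\begin{definition}[\cite{GMP}]
Let $\var>0$. An \emph{$\var$-projection point} of $x$ onto $A$ is a $y\in A$
with $d(x,y)\leq(1+\var)\,d(x,A)$. Replacing projection points by
$\var$-projection points in the six exact operators gives $\eProj^-_X$,
$\eProj^+_X$, $\eProj_X$, $\eProjK^-_X$, $\eProjK^+_X$ and $\eProjK_X$.
\end{definition}

These operators are defined for every nonempty set of the respective kind.
Throughout this section we fix a rational $\theta$ and an integer $b$ with
$1<\theta\leq1+\var<b$. In particular, $\var$ need not be computable.

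\subsection{Approximate negative projections}

\begin{theorem}\label{thm:apxneg}
For every computable Polish space $X$ we have
$\eProj^-_X\leqW\Ch_\Bai*\Smin$. Equivalence holds if $X$ is an
infinite-dimensional Banach space. If $X\neq\{0\}$ is a finite-dimensional
Banach space, then $\eProj^-_X\equivW\Ch_\IR$.
\end{theorem}
\begin{proof}
Take $Y$ and $P(r)$ from case (1) or (3) of Lemma \ref{lem:present}. Both upper
bounds follow if we solve the problem with $\Ch_Y*\First_Y$.

Search the negative information for a rational $r>0$ with
$B(x,r)\cap A=\emptyset$. The search succeeds exactly when $x\notin A$. Let
$Q_0:=P(0)$. For $k\geq1$, remove nothing from $Q_k$ until $r$ is found, and
then let $Q_k:=P(r\theta^k)$. Use $\First_Y$ to get the least $k$ with
$Q_k\neq\emptyset$. If $k=0$, then $x\in A$ and we output $x$. Otherwise
$d(x,A)\geq r\theta^{k-1}$. Then $\Ch_Y$ applied to $Q_k$ gives a $y\in A$ with
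$d(x,y)\leq r\theta^k\leq\theta\,d(x,A)$.

In finite dimension, we map closed subsets of $\IR$ onto the line spanned by a
computable unit vector and get $\Ch_\IR\leqW\Ch_X\leqW\eProj^-_X$. In infinite
dimension it suffices, by Proposition \ref{prop:LF}, to solve $\LF$. Given $P$,
put $g(p):=b^{\,p(0)}$. Since $b>1+\var$, every $\var$-projection point of $0$
onto $G(P,g)$ comes from a $p\in P$ with $p(0)$ minimal.
\end{proof}

For compact sets the lower bound needs no linear structure.

\begin{lemma}\label{lem:perfect}
Let $X$ be a perfect computable Polish space and $x_0:=\alpha(0)$. There is a
computable injection $h:\Can\to X$ with $h(0^\IN)=x_0$ such that
\[
\nu(q)<\nu(p)\quad\text{implies}\quad d(x_0,h(q))>b\cdot d(x_0,h(p)).
\]
\end{lemma}
\begin{proof}
Search the dense sequence for points $y_n$ whose distances $d_n:=d(x_0,y_n)$
satisfy $0<d_{n+1}<d_n/(3b)$. The usual Cantor scheme of nested disjoint balls
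gives uniformly computable injections $h_n:\Can\to B(y_n,d_n/2)$. Put
$h(0^n1q):=h_n(q)$ and $h(0^\IN):=x_0$. If $\nu(p)=n$, then
$d_n/2<d(x_0,h(p))<3d_n/2$, and all the claims follow from this.
\end{proof}

The following theorem settles the case left open in \cite{GMP}.

\begin{theorem}\label{thm:apxK}
For every computable Polish space $X$ we have $\eProjK^-_X\leqW\LZ$.
Equivalence holds if $X$ is perfect, in particular if $X=\IR^n$ with $n\geq1$.
\end{theorem}
\begin{proof}
Given $(x,K)$, compute a rational $R>0$ with $K\subseteq\overline B(x,R)$. With
the notation of Lemma \ref{lem:present}(2), let $P_n:=P(R\theta^{-n})$. Then
$P_0\neq\emptyset$, and $x\in K$ if and only if all the $P_n$ are nonempty. Let
$Q$ consist of all $0^n1q$ with $q\in P_n$, together with $0^\IN$ if $x\in K$.
We can compute $Q\in\cA_-(\Can)$, by copying the names of the $P_n$ and removing
$[0^N]$ as soon as $P_N$ is found to be empty.

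Let $p\in\LZ(Q)$. If $p=0^\IN$, put $y:=x$. If $p=0^n1q$, let $y\in K$ be the
point given by $q\in P_n$. In this case $P_{n+1}=\emptyset$, so
$d(x,y)\leq R\theta^{-n}\leq\theta\,d(x,K)$. In both cases $y$ is an
$\var$-projection point. Reading the prefix $0^k$ of $p$ certifies
$d(x,y)\leq R\theta^{-k}$, so we can compute $y$ by Remark \ref{rem:wait}.

Conversely, let $X$ be perfect and take $h$ from Lemma \ref{lem:perfect}. From a
nonempty $P\in\cA_-(\Can)$ we compute $h(P)\in\cK_-(X)$. If $y$ is an
$\var$-projection point of $x_0$ onto $h(P)$, then $h^{-1}(y)\in\LZ(P)$.
\end{proof}

\subsection{Approximate positive projections}

The upper bound below is a shortened form of the argument for
\cite[Theorem 5.6]{GMP}.

\begin{theorem}\label{thm:apxpos}
For every computable Polish space $X$ we have
$\eProjK^+_X\leqW\eProj^+_X\leqW\Sort$. All three are equivalent if $X$ is
perfect.
\end{theorem}
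\begin{proof}
Let $(a_i)_i$ be dense in $A$. Put $i_0:=0$ and, given $i_k$, search for
$i_{k+1}$ with $\theta\,d(x,a_{i_{k+1}})<d(x,a_{i_k})$. Feed $\Sort$ one $0$ for
each successful search, and feed it $1$'s in the meantime. If the answer is
$0^n1^\IN$, then $y:=a_{i_n}$ is an $\var$-projection point. If the answer is
$0^\IN$, then $x\in A$ and we put $y:=x$. The prefix $0^k$ certifies
$d(x,y)\leq\theta^{-k}d(x,a_0)$, so Remark \ref{rem:wait} applies.

Now let $X$ be perfect and take $h$ from Lemma \ref{lem:perfect}. Given
$p\in\Can$, let $K$ be the closure of the set of those $h(0^k1^\IN)$ for which
$p$ has at least $k$ zeros. This gives $K\in\cK_+(X)$, as $K$ lies in the fixed
compact set $h(\Can)$. The only $\var$-projection point of $x_0$ onto $K$ is
$h(\Sort(p))$.
\end{proof}

\subsection{Approximate total projections}

\begin{theorem}\label{thm:apxtot}
Let $X$ be a computable Polish space.
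\begin{enumerate}
\item $\eProjK_X$ is computable. So is $\eProj_X$, if $X$ is a
    finite-dimensional Banach space.
\item $\eProj_X\leqW\LPOb$.
\item If $X$ is an infinite-dimensional Banach space, then
    $\eProj_X\equivW\LPOb$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(a_i)_i$ be dense in $A$.

(1) We argue as in \cite[Theorem 5.10]{GMP}. By Lemma \ref{lem:present} we can
compute $d(x,A)$. For each $s$ we verify $\theta\,d(x,A)<2^{-s}$ or $d(x,A)>0$.
If the latter is ever verified, we search for $y=a_i$ with
$d(x,y)<\theta\,d(x,A)$. Otherwise $y=x$. Remark \ref{rem:wait} applies.

(2) Search for a rational $r>0$ with $B(x,r)\cap A=\emptyset$. If there is none,
we ask nothing and put $y:=x$. If $r$ is found, compute $L\geq1$ with
$d(x,a_0)<r\theta^L$. For $1\leq l\leq L$, ask $\LPO$ whether some $a_i$
satisfies $d(x,a_i)<r\theta^l$. Take the least $l$ with a positive answer, and
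search for such a point $y=a_i$. Since $d(x,A)\geq r\theta^{l-1}$, we have
$d(x,y)\leq\theta\,d(x,A)$. For each $s$, we eventually find either $r$ or an
$a_i$ with $\theta\,d(x,a_i)<2^{-s}$. The latter certifies $d(x,y)<2^{-s}$, so
Remark \ref{rem:wait} applies again.

(3) Let $z$ be an instance of $\LPOb$. We \emph{activate} levels $k\in\IN$ as
follows. If $z$ begins with $0^k$, level $k$ is activated at stage $k$. If
$z=0^n1\langle p_1,\dots,p_n\rangle$ and $j\geq1$, level $n+j$ is activated at
the first stage at which we have seen at least $j$ of the $p_i$ to differ from
$0^\IN$. Thus all levels are activated if $z=0^\IN$. Otherwise exactly the
levels $k\leq n+m$ are activated, where $m\leq n$ is the number of $p_i$
different from $0^\IN$. Put
\[
P:=\set{(k,s,0,0,\dots)}{\text{level $k$ is activated at stage $s$}},\qquad
g(p):=b^{-p(0)},
\]
and let $A$ be the closure of $G(P,g)$. The relation defining $P$ is decidable
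from $z$. So we can compute $P\in\cA_-(\Bai)$, and we can enumerate $G(P,g)$,
which gives a positive name of $A$.

Each activated level $k$ contributes one point, of norm $b^{-k}$. Hence
$A=G(P,g)\cup\{0\}$ if $z=0^\IN$, and $A=G(P,g)$ otherwise. It follows that
$y\notin A$ if and only if
\begin{itemize}
\item $y\neq0$ and $y\notin G(P,g)$, or
\item $z$ begins with $0^n1$ for some $n$, and $\|y\|<b^{-2n}$.
\end{itemize}
This is semidecidable by Lemma \ref{lem:graph}, so we can compute $A\in\cA(X)$.
If $z\neq0^\IN$, the only $\var$-projection point of $0$ onto $A$ has norm
$b^{-n-m}$. From it we obtain $m$, and hence $\LPOb(z)$.
\end{proof}

Every nonzero Banach space is perfect, so the proof of Theorem \ref{main} is now
complete.

\begin{corollary}\label{cor:findim}
For a computable Banach space $X\neq\{0\}$ and $\var>0$, the following are
equivalent:
\begin{enumerate}
\item $X$ is finite-dimensional;
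\item $\Proj^-_X\equivW\Proj^+_X$;
\item $\eProj_X$ is computable;
\item $\eProj^-_X$ and $\eProj^+_X$ are Weihrauch incomparable.
\end{enumerate}
\end{corollary}
\begin{proof}
Use Table \ref{table} and Propositions \ref{prop:LF} and \ref{prop:LZ}. For (4),
$\Sort$ and $\Ch_\IR$ are incomparable by \cite[Proposition 3.5]{GMP}, whereas
$\Sort\leqW\Lim\leqW\Ch_\Bai$.
\end{proof}

\section{An application: reflexivity}\label{sec:convex}

Let $\ProjV^-_X$ and $\eProjV^-_X$ be the restrictions of $\Proj^-_X$ and
$\eProj^-_X$ to convex sets. Table \ref{table} sees only the dimension of $X$,
but these operators see more.

We need the following lemma. Whether it holds is asked in \cite{Gre}. We include
a short proof, without claiming priority for it.

\begin{lemma}\label{lem:weak}
Let $X$ be a computable Banach space and $z\in\Bai$. Every nonempty weakly
compact $\Delta^1_1(z)$ set $K\subseteq X$ has a $\Delta^1_1(z)$ point.
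\end{lemma}
\begin{proof}
For each $k$, consider the functionals $\varphi$ with $\|\varphi\|\leq1$ and
$\varphi(\alpha(k))=\|\alpha(k)\|$. Their value sequences
$(\varphi(\alpha(i)))_i$ are the $t\in\IR^\IN$ such that $t_k=\|\alpha(k)\|$ and
$|\sum c_it_i|\leq\|\sum c_i\alpha(i)\|$ for all finite rational combinations.
This set is effectively compact, uniformly in $k$, and it is nonempty by the
Hahn--Banach theorem. So there is an arithmetical sequence $(\varphi_k)_k$ of
such functionals. They separate points, since $\varphi_k(y)>0$ whenever
$\|y-\alpha(k)\|<\|y\|/2$.

The map $J:X\to\IR^\IN$ given by $J(y):=(\varphi_k(y))_k$ is therefore
$\Delta^1_1$, injective and weakly continuous. So $J(K)$ is compact. It is also
$\Delta^1_1(z)$, being an injective $\Delta^1_1$ image of a $\Delta^1_1(z)$ set
\cite[4D.7]{Mos}. A nonempty compact $\Delta^1_1(z)$ set has a $\Delta^1_1(z)$
point \cite[Section 4F]{Mos}. If $t\in J(K)$ is such a point, then
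$\{J^{-1}(t)\}$ is a $\Sigma^1_1(z)$ singleton, and so $J^{-1}(t)$ is
$\Delta^1_1(z)$.
\end{proof}

\begin{theorem}\label{thm:convex}
Let $X$ be an infinite-dimensional computable Banach space and $\var>0$.
\begin{enumerate}
\item If $X$ is reflexive, then $\ProjV^-_X\equivW\eProjV^-_X\equivW\UC_\Bai$.
\item If $X$ is not reflexive, then $\eProjV^-_X\equivW\Ch_\Bai*\Smin$ relative
    to some oracle.
\end{enumerate}
Consequently, $X$ is reflexive if and only if $\eProjV^-_X\leqW\UC_\Bai$
relative to some oracle.
\end{theorem}
\begin{proof}
(1) Singletons are convex, so Lemma \ref{lem:sphere} gives
$\UC_\Bai\leqW\eProjV^-_X$. By reflexivity, the sets $A\cap\overline B(x,r)$ are
weakly compact when $A$ is closed and convex. Hence projection points exist, and
$\eProjV^-_X\leqW\ProjV^-_X$.

Let $z$ be a name of an instance $(x,A)$. For rational $q$, the statement
$A\cap\overline B(x,q)\neq\emptyset$ is $\Sigma^1_1(z)$. By Lemma
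\ref{lem:weak}, it is equivalent to the existence of a $\Delta^1_1(z)$ point in
this set. So it is also $\Pi^1_1(z)$, by Kleene's theorem on restricted
quantification \cite[4D.3]{Mos}. Thus $d(x,A)$ is $\Delta^1_1(z)$. Applying
Lemma \ref{lem:weak} to $A\cap\overline B(x,d(x,A))$, we get a $\Delta^1_1(z)$
projection point.

The relation ``$p$ names a point of $A$, and no point of $A$ is strictly closer
to $x$'' is $\Pi^1_1$ in $(z,p)$. The strong $\Delta$-selection principle
\cite[4D.6]{Mos} gives a partial function $F$ for which ``$F(z)(i)=m$'' is
$\Pi^1_1$, and which selects such a $p$ whenever one exists in $\Delta^1_1(z)$.
For a name $z$ of an instance, the singleton
\[
\{F(z)\}=\set{p}{(\forall i,m)\,(F(z)(i)=m\to p(i)=m)}
\]
is then $\Sigma^1_1(z)$, uniformly in $z$. Choice on $\Sigma^1_1$ singletons is
equivalent to $\UC_\Bai$ \cite[Theorem 3.11]{KMP}. Hence
$\ProjV^-_X\leqW\UC_\Bai$.\smallskip

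(2) The upper bound is Theorem \ref{thm:apxneg}. For the lower bound we use a
theorem of James \cite{James}. As $X$ is not reflexive, there are $x_i\in X$ and
$\psi_n\in X^*$, all of norm at most $1$, with $\psi_n(x_i)=\frac12$ for $n\leq
i$ and $\psi_n(x_i)=0$ for $n>i$. Define $L:\ell^1\to X$ by $La:=\sum_ia_ix_i$.
Then $2\psi_n(La)=\sum_{i\geq n}a_i$. So $L$ is injective, and on the positive
cone $\ell^1_+$ we have
\begin{equation}\label{eq:james}
\tfrac12\|a\|_1\leq\|La\|\leq\|a\|_1 .
\end{equation}

We claim that $L$ maps $\ell^1_+$ homeomorphically onto a closed set. Suppose
that $a^k\in\ell^1_+$ and that $La^k$ converges. Then the tails $\sum_{i\geq
n}a^k_i$ converge, uniformly in $n$, to numbers $t_n$, which therefore decrease
to $0$. Put $a_i:=t_i-t_{i+1}\geq0$. Then $a^k\to a$ coordinatewise, and
$\|a^k\|_1\to t_0=\|a\|_1$. By Scheff\'e's lemma $a^k\to a$ in $\ell^1$, which
proves the claim. Fix an oracle that computes $L$, its inverse on
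$L(\ell^1_+)$, and a negative name of $L(\ell^1_+)$. Relative to it,
$C\mapsto L(C)$ is computable on closed subsets of $\ell^1_+$ with negative
information, by the two tests used in Lemma \ref{lem:graph}.

By Proposition \ref{prop:LF} it suffices to solve $\LF$. Let $T$ be a tree with
$[T]\neq\emptyset$, and let $n^*$ be the least first entry of its paths. Index
the coordinates of $\ell^1$ by the nonempty strings, and fix an integer
$c>4(1+\var)$. Let $C$ be the set of $a\in\ell^1_+$ such that
\[
a_\sigma=0\ \text{ for }\sigma\notin T,\qquad
\sum_ia_{\sigma i}=\tfrac12a_\sigma\ \text{ for all }\sigma,\qquad
\sum_nc^{-n}a_{(n)}=1 .
\]
These are linear equations given by computable functionals on $\ell^1$. So $C$
is convex, and we can compute a negative name of the convex set $L(C)$.

Let $a\in C$. Summing level by level gives $\|a\|_1=2\sum_na_{(n)}$. If
$a_\sigma>0$, then $a_{\sigma i}>0$ for some $i$, so from $a$ we can compute a
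path of $T$ extending $\sigma$. In particular $a_{(n)}=0$ for $n<n^*$. On the
other hand, let $p\in[T]$ satisfy $p(0)=n^*$. The vector with coordinate
$c^{n^*}2^{1-k}$ at $p\rest k$ for $k\geq1$, and $0$ elsewhere, belongs to $C$
and has norm $2c^{n^*}$.

Now let $La$ be an $\var$-projection point of $0$ onto $L(C)$. By
\eqref{eq:james} we have $\sum_na_{(n)}\leq\|La\|\leq2(1+\var)c^{n^*}$, and
therefore
\[
\sum_{n>n^*}c^{-n}a_{(n)}\leq\frac{2(1+\var)}c<\frac12 .
\]
So $n^*$ is the unique $n$ with $c^{-n}a_{(n)}>\frac12$. We find it by search,
and then compute from $a$ a path of $T$ that begins with $n^*$.\smallskip

The last claim follows because $\Ch_\Bai\nleqW\UC_\Bai$ relative to every
oracle. Indeed, $\UC_\Bai$ always has solutions hyperarithmetical in the
instance, while $\Ch_\Bai$ does not, by Kleene's theorem (see
\cite[Section 3]{KMP}).
\end{proof}

\begin{remark}\label{rem:literal}
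The proof of (1) uses only that the admissible sets include the singletons of
the unit sphere and meet every closed ball in a weakly compact set. So it also
applies to compact sets given merely by a negative name and a bound. With that
representation, exact and approximate projection both have the degree
$\UC_\Bai$ in every infinite-dimensional computable Banach space.
\end{remark}

We do not know whether the oracle in Theorem \ref{thm:convex}(2) can be removed,
and we have not determined the degree of $\ProjV^-_X$ for non-reflexive $X$.

\begin{thebibliography}{BdBP12}

\bibitem[AS06]{AS}
J.~Avigad and K.~Simic, Fundamental notions of analysis in subsystems of
second-order arithmetic, \emph{Ann. Pure Appl. Logic} 139 (2006), 138--184.

\bibitem[BdBP12]{BdBP}
V.~Brattka, M.~de Brecht and A.~Pauly, Closed choice and a uniform low basis
theorem, \emph{Ann. Pure Appl. Logic} 163 (2012), 986--1008.

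\bibitem[BGM12]{BGM}
V.~Brattka, G.~Gherardi and A.~Marcone, The Bolzano--Weierstrass theorem is the
jump of weak K\H{o}nig's lemma, \emph{Ann. Pure Appl. Logic} 163 (2012),
623--655.

\bibitem[BGP21]{BGP}
V.~Brattka, G.~Gherardi and A.~Pauly, Weihrauch complexity in computable
analysis, in \emph{Handbook of Computability and Complexity in Analysis},
Springer, 2021; arXiv:1707.03202.

\bibitem[BP03]{BP}
V.~Brattka and G.~Presser, Computability on subsets of metric spaces,
\emph{Theoret. Comput. Sci.} 305 (2003), 43--76.

\bibitem[CMV22]{CMV}
V.~Cipriani, A.~Marcone and M.~Valenti, The Weihrauch lattice at the level of
$\boldsymbol\Pi^1_1$-$\mathsf{CA}_0$: the Cantor--Bendixson theorem,
arXiv:2210.15556.

\bibitem[GMP18]{GMP}
G.~Gherardi, A.~Marcone and A.~Pauly, Projection operators in the Weihrauch
lattice, arXiv:1805.12026.

\bibitem[Gre15]{Gre}
V.~Gregoriades, Choice free fixed point property in separable Banach spaces,
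\emph{Proc. Amer. Math. Soc.} 143 (2015), 2143--2157.

\bibitem[Jam64]{James}
R.~C.~James, Weak compactness and reflexivity, \emph{Israel J. Math.} 2 (1964),
101--119.

\bibitem[KMP20]{KMP}
T.~Kihara, A.~Marcone and A.~Pauly, Searching for an analogue of
$\mathrm{ATR}_0$ in the Weihrauch lattice, \emph{J. Symb. Log.} 85 (2020),
1006--1043; arXiv:1812.01549.

\bibitem[LRP15]{LRP}
S.~Le Roux and A.~Pauly, Finite choice, convex choice and finding roots,
\emph{Log. Methods Comput. Sci.} 11(4:6) (2015), 1--30.

\bibitem[Mar96]{Mar}
A.~Marcone, On the logical strength of Nash-Williams' theorem on transfinite
sequences, in \emph{Logic: from Foundations to Applications}, Oxford University
Press, 1996, 327--351.

\bibitem[Mos09]{Mos}
Y.~N.~Moschovakis, \emph{Descriptive Set Theory}, 2nd ed., American Mathematical
Society, 2009.

\bibitem[Neu15]{Neu}
E.~Neumann, Computational problems in metric fixed point theory and their
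Weihrauch degrees, \emph{Log. Methods Comput. Sci.} 11(4) (2015);
arXiv:1506.05127.

\bibitem[NP18]{NP}
E.~Neumann and A.~Pauly, A topological view on algebraic computation models,
\emph{J. Complexity} 44 (2018), 1--22.

\bibitem[Sac90]{Sacks}
G.~E.~Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem[SY23]{SY}
Y.~Suzuki and K.~Yokoyama, Searching problems above arithmetical transfinite
recursion, arXiv:2305.07321.

\end{thebibliography}

\end{document}
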